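# Pseudopowers and covering numbers at and beyond the first fixed point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove three ZFC theorems on Shelah's "cov versus pp" problem.

1. In an interval without weakly inaccessible cardinals, closure under pcf is equivalent to closure under covering numbers.
2. For every singular λ, pp(λ) = λ⁺ if and only if cf([λ]^{<λ}) = λ⁺.
3. If a singular strong limit λ satisfies pp(λ) < 2^λ, then below λ there are arbitrarily long finite nests of failures of the singular cardinal hypothesis at uncountable cofinalities.

## 1. Introduction

Gitik [4] showed that ZFC proves no bound on the power of the first fixed point of the aleph function. At fixed points it is not even known whether pcf theory computes the power. This is Shelah's cov versus pp problem: is pp(λ) = cov(λ,λ,ℵ₁,2) when cf λ = ω? (See [2, Question 4].) For strong limit λ it asks whether pp(λ) = 2^λ.

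The best previous results known to me are the following.

- Shelah's cov versus pp theorem, stated as (P4) below, handles covering numbers whose last parameter is uncountable. Eisworth [3] gives a new proof and extensions.
- Equality holds at non-fixed points (Shelah [6, IX, 3.7]). For such λ, Matet [5] proved pp(λ) = cf([λ]^{<λ}).
- Equality holds at λ if pp(ν) < λ for all ν < λ of cofinality ω, and pp(ν) = ν⁺ for all large ν < λ of cofinality ω₁ (Shelah [6, IX, 1.8]).
- If α^{ℵ₀} < λ for all α < λ, a counterexample at λ requires uncountably many fixed points between λ and pp(λ). For strong limit λ it requires more than λ of them (Shelah [6, IX, §5], [7, §6]).

Families of sets are ordered by inclusion. Call an interval (σ,μ] **pcf-closed** if max pcf(A) ≤ μ for every set A ⊆ (σ,μ] of regular cardinals with |A| < min A.

**Theorem A.** Let σ < μ be infinite cardinals with no weakly inaccessible cardinal in (σ,μ]. Then (σ,μ] is pcf-closed if and only if cf([μ]^κ) = μ for every κ with σ ≤ κ < μ.

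There is no restriction on the number of fixed points in the interval, and no assumption on cardinal arithmetic. Taking σ = 2^κ, pcf-closure of such an interval implies μ^κ = μ.

**Theorem B.** Let λ be any singular cardinal. If μ ≥ pp(λ) and cf([μ]^{λ⁺}) ≤ μ, then cf([λ]^{<λ}) ≤ μ. Consequently

pp(λ) = cov(λ,λ,(cf λ)⁺,2) = cf([λ]^{<λ})

whenever pp(λ) < λ^{+ω₁}. More generally, this holds whenever (λ⁺,pp(λ)] is pcf-closed and contains no weakly inaccessible cardinal.

The third theorem does not depend on the size of pp(λ), which by [4] cannot be bounded.

**Theorem C.** Let λ be a strong limit of cofinality ω with pp(λ) < 2^λ. Let κ₁,…,κ_m < λ be regular uncountable cardinals such that α^{ℵ₀} < κ_j for all α < κ_j. Then there are arbitrarily large singular cardinals ν₁ < … < ν_m below λ such that, for every j ≤ m,

cf ν_j = κ_j and pp_{Γ(κ_j⁺,κ_j)}(ν_j) > ν_m.

Shelah's criterion asks that the intervals (ν,pp(ν)] be trivial at cofinality ω₁. By Theorem C, for strong limit λ they may be arbitrarily long. It suffices that, at cofinality (2^{ℵ₀})⁺, there is a finite bound on how many of them overlap.

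These theorems do not settle the full problem. I neither exclude nor construct a counterexample.

## 2. Preliminaries

The cardinal cov(μ,τ,θ,σ) is the least size of a family 𝒫 ⊆ [μ]^{<τ} such that every member of [μ]^{<θ} is contained in a union of fewer than σ members of 𝒫.

For singular ν, pp_{Γ(θ,σ)}(ν) is the supremum of the cardinals tcf(∏A/J). Here A is a cofinal set of fewer than θ regular cardinals below ν, and J is a proper σ-complete ideal containing the bounded sets. We write pp_κ = pp_{Γ(κ⁺,ℵ₀)} and pp(ν) = pp_{cf ν}(ν).

We use the following theorems of Shelah.

**(P1)** [1, 6] If |A| < min A, then ∏A has a pointwise cofinal subset of size max pcf(A), and none smaller. An ultrafilter D on A has cf(∏A/D) ≤ μ if and only if it meets the ideal J_{≤μ}[A] = {B ⊆ A : pcf(B) ⊆ μ+1}.

**(P2)** [6, II, 2.3] If cf λ, cf ν ≤ κ < λ < ν ≤ pp_κ(λ), then pp_κ(ν) ≤ pp_κ(λ).

**(P3)** [6, II, 5.4] pp_κ(ν) ≤ cov(ν,ν,κ⁺,2) for cf ν ≤ κ < ν.

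**(P4)** [6, II, 5.4] If σ is regular and ℵ₀ < σ < θ ≤ τ ≤ μ, then

μ + cov(μ,τ,θ,σ) = μ + sup{pp_{Γ(θ,σ)}(ν) : τ ≤ ν ≤ μ, σ ≤ cf ν < θ}.

**(P5)** [7, 1.3] If π and τ are regular and π⁺ < τ, there is a sequence ⟨𝒞_α : α < τ⟩ with these properties:

- 𝒞_α is a family of fewer than τ closed subsets of α.
- If C ∈ 𝒞_α and ε is a non-accumulation point of C, then C∩ε ∈ 𝒞_ε.
- Every club of τ includes a member of some 𝒞_α of order type π.

**(P6)** [6, VIII, §1]; see also [5, Fact 7.1]. If λ is a strong limit of cofinality ω, then pp_{ℵ₁}(λ) = pp(λ).

**Models.** Let ν < μ be infinite cardinals and let χ be large and regular. A *(ν,μ)-model* is an M ≺ H(χ) with μ+1 ⊆ M for which there is a surjection F : μ → M such that

F↾Y ∈ M for every Y ∈ M ∩ [μ]^{≤ν}.

Every p ∈ H(χ) belongs to such a model. To see this, build an increasing chain ⟨M_γ : γ < ν⁺⟩ of elementary submodels of size μ, with (μ+1)∪{p} ⊆ M₀. Along the way choose surjections F_γ : μ → M_γ with ⟨F_β : β ≤ γ⟩ ∈ M_{γ+1}. Take the union, and identify μ with ν⁺×μ by a bijection in M₀.

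An element of M of size at most μ is a subset of M. In particular, any μ models are contained in a single model. Also, if a covering number with parameters in M is at most μ, it has a witnessing family contained in M.

## 3. A covering theorem

Theorems A and B follow from the next proposition.

**Proposition 1.** Let ν be singular, δ = cf ν ≤ σ < ν ≤ μ, and let τ be regular with σ^{+4} ≤ τ ≤ ν⁺. Suppose that

- (a) max pcf(A) ≤ μ for every set A ⊆ (σ,ν) of at most δ regular cardinals;
- (b) cov(μ,ν⁺,τ,2) ≤ μ;
- (c) cov(μ,τ⁺,τ⁺,τ) ≤ μ.

Then cov(ν,ν,σ⁺,2) ≤ μ.

We attach to each model a function recording where that model first fails to dominate. We then show that for some model there is no such failure. The stabilization arguments adapt Shelah's constructions of universal sequences and exact upper bounds (see [1]). The last step is his way of deriving covering from domination (compare [8]).

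### Setup

By (a), μ ≥ ν⁺. Put ρ = σ⁺. Fix an increasing continuous sequence of cardinals ⟨ν_i : i < δ⟩ cofinal in ν, with ν₀ = ρ⁺. Let R_i be the set of regular cardinals in (ν_i,ν_{i+1}]. Then R = ⋃R_i is the set of all regular cardinals in (ν₀,ν).

For functions on R or on δ, the symbols ≤* and =* mean "outside a bounded set".

Every B ⊆ ∏R of size at most ν has a ≤*-upper bound h_B ∈ ∏R. Indeed, enumerate B in length at most ν, and on R_i take the supremum of its first ν_i members.

Fix the following objects:

- the map B ↦ h_B;
- a sequence ⟨𝒞_α : α < τ⟩ as in (P5), for π = ρ⁺;
- increasing cofinal maps e_β : cf β → β, for limit ordinals 0 < β ≤ ν.

In this section, *model* means a (ν,μ)-model containing these objects and ⟨ν_i : i < δ⟩. Every model M has the following two properties.

**(M1)** Every subset of M of size less than τ is contained in a member of M of size at most ν.

**(M2)** Given z_ε ∈ M for ε < τ, there is a sequence ⟨H_α : α < τ⟩ whose proper initial segments lie in M and whose range contains z_ε for unboundedly many ε.

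For (M1), cover a set of F-preimages using (b), and apply F. For (M2), (c) gives Y ∈ M of size at most τ containing preimages of z_ε for unboundedly many ε. Enumerate Y in M in length τ and compose with F. The proper initial segments have size at most ν, so they lie in M.

A *test* is a set X of at most ρ pairs (θ,ξ) with ξ < θ ∈ R. For h ∈ ∏R put

D(X,h) = {(θ,ξ) ∈ X : ξ < h(θ)}.

Define f(X,h) : δ → ν+1 as follows. Its value at i is the least θ ∈ R_i that occurs in a pair of X∖D(X,h), or ν if there is none. This function increases pointwise with h and decreases pointwise with X.

Between tests, ⊆* means inclusion apart from pairs whose first coordinates are bounded in ν. Call h ∈ M∩∏R *best for X in M* if D(X,k) ⊆* D(X,h) for all k ∈ M∩∏R. Such an h is also best for every subset of X.

### Step 1. Every test has a best function in every model

Suppose X has none in M. We build an increasing continuous sequence ⟨B_ε : ε < τ⟩ of subsets of M∩∏R, each of size at most ν, with B₀ = ∅ and B_{ε+1} ∈ M.

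At stage ε, for each C ∈ 𝒞_ε of size at most ρ, let

u_C = sup{h_{B_η} : η ∈ C},

the supremum being pointwise. If u_C ∈ M, it is not best. So we can choose k_C ∈ M∩∏R such that D(X,k_C) ⊆* D(X,u_C) fails.

Let B_{ε+1} include B_ε and contain all these k_C. This is possible by (M1). Cover the fewer than τ objects B_{η+1} (η < ε) and {k_C} by a set K ∈ M of size at most ν. Then take the union of those members of K that are subsets of ∏R of size at most ν.

Apply (M2) to the sets B_{ε+1}, obtaining ⟨H_α : α < τ⟩. There is a club E of limit ordinals η < τ such that:

- for each ε < η there are α, ε′ < η with B_ε ⊆ H_α = B_{ε′};
- if α < η and H_α is included in some B_ε, then it is included in one with ε < η.

For η ∈ E and η ≤ β < τ it follows that

B_η = ⋃{H_α : α < η and H_α ⊆ B_{β+1}}.  (1)

Choose β and C ∈ 𝒞_β of order type ρ⁺ with C ⊆ E. Since τ ≤ μ, we have C ∈ M. By (1), ⟨B_η : η ∈ C⟩ ∈ M. Hence u_{C∩ε} ∈ M for every ε ∈ C.

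The sets D(X,u_{C∩ε}), for ε ∈ C, form an increasing sequence of length ρ⁺ of subsets of X. They are therefore constant from some non-accumulation point ε of C onward.

Now C∩ε ∈ 𝒞_ε, so k_{C∩ε} ∈ B_{ε+1}. If ε < η < ε′ are in C, then

k_{C∩ε} ≤* h_{B_η} ≤ u_{C∩ε′}.

So D(X,k_{C∩ε}) ⊆* D(X,u_{C∩ε′}) = D(X,u_{C∩ε}), contrary to the choice of k_{C∩ε}.

### Step 2. The function f_M

Write f_M^X = f(X,h), where h is best for X in M. This is well defined modulo =*, and f(X,k) ≤* f_M^X for all k ∈ M∩∏R. If X ⊆ X′, then f_M^{X′} ≤* f_M^X.

There is a test X_M such that f_M^X =* f_M^{X_M} for all tests X ⊇ X_M. Otherwise, build an increasing sequence of tests ⟨X_ε : ε < ρ⟩ along which this function changes, modulo =*, at every successor step. Let h be best for their union. The functions f(X_ε,h) are pointwise non-increasing in ε. As δ < ρ, they are eventually constant, a contradiction.

Fix f_M = f_M^{X_M}. Then f_M ≤* f_M^X for every test X, and M ⊆ M′ implies f_M ≤* f_{M′}. Moreover:

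If M∪{f_M} ⊆ M′, then f_M(i) < f_{M′}(i) for all large i such that f_M(i) < ν.  (2)

To prove (2), let X = X_M ∪ X_{M′} and let h be best for X in M. The set A = ran(f_M)∖{ν} lies in M′ and has size at most δ. By (a) and (P1), there is h′ ≥ h in M′∩∏R such that ξ < h′(θ) whenever (θ,ξ) ∈ X and θ ∈ A. For all large i with f_M(i) < ν we get

f_M(i) = f(X,h)(i) < f(X,h′)(i) ≤ f_{M′}(i).

### Step 3. Projections of f_M stabilize

Call S *small* if ν ∈ S ⊆ ν+1 and |S| ≤ σ. Put π_S(f)(i) = min(S∖f(i)).

We claim that for each small S there is a model M_S such that π_S(f_M) =* π_S(f_{M_S}) for every model M ⊇ M_S.

Suppose not. Build models M_ζ for ζ < ρ, with enumerations F_ζ : μ → M_ζ, such that ⟨F_η : η < ζ⟩ ∈ M_ζ and π_S(f_{M_ζ}) changes, modulo =*, at every successor step. These models form an increasing chain.

Let X = ⋃_ζ X_{M_ζ}, and choose α_ζ so that F_ζ(α_ζ) is best for X in M_ζ. By (b), all the α_ζ lie in a single Y ∈ M₀∩[μ]^{≤ν}. Define

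u_ζ = sup{h_{F_η[Y]∩∏R} : η < ζ}.

Then u_ζ ∈ M_ζ and F_ζ(α_ζ) ≤* u_{ζ+1}. Therefore

f(X,u_ζ) ≤* f_{M_ζ} ≤* f(X,u_{ζ+1}).  (3)

The functions π_S(f(X,u_ζ)) are pointwise non-decreasing in ζ. Since |S| and δ are less than ρ, they are eventually constant. By (3), so are the functions π_S(f_{M_ζ}), modulo =*. This contradiction proves the claim.

Write g_S = π_S(f_{M_S}).

### Step 4. For some model M, f_M is eventually equal to ν

Suppose not. We show that every small S is contained in a small S′ for which g_{S′} =* g_S fails.

Put g = g_S. Every model M satisfies f_M ≤* g. By (2) and our supposition, the set {i : f_M(i) < g(i)} is therefore unbounded for every M.

Let I = {i : cf g(i) > σ}. By (a) and (P1), ∏_{i∈I} g(i) has a cofinal subset T of size at most μ. Say that t ∈ T *works for M* if f_M(i) ≤ t(i) whenever i ∈ I and f_M(i) < g(i).

For each M, some t works. Any μ models are contained in one model, so a single t works for a ⊆-cofinal collection of models.

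Form S′ by adding to S the range of this t and, for each i ∉ I, a cofinal subset of g(i) of size at most σ. Take M ⊇ M_{S′} for which t works. Then π_{S′}(f_M)(i) < g(i) whenever f_M(i) < g(i). So g_{S′} differs from g on an unbounded set.

Iterating gives an increasing sequence of small sets ⟨S_ε : ε < ρ⟩ along which g_{S_ε} changes, modulo =*, at every successor step. Let M include all the M_{S_ε}. The functions π_{S_ε}(f_M) are pointwise non-increasing in ε, so they are eventually constant. This is a contradiction.

### Step 5. Covering

Fix M as in Step 4. For every test X there is h ∈ M with X ⊆* D(X,h). We show that every x ∈ [ν]^{≤σ} is contained in a member of M of size less than ν. Since |M| = μ, this proves the proposition.

The *basic operations* are the following partial operations on ν+1:

- predecessor;
- cofinality;
- (β,ξ) ↦ e_β(ξ);
- (β,α) ↦ min{ξ : e_β(ξ) ≥ α}.

Build an increasing sequence ⟨x_ε : ε < ρ⟩ of subsets of ν+1 of size at most σ, each closed under these operations, with x∪{ν} ⊆ x₀. At stage ε choose h_ε ∈ M∩∏R and i_ε < δ such that

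x_ε∩θ ⊆ h_ε(θ) for all θ ∈ x_ε∩R above ν_{i_ε},

and ensure that h_ε[x_ε∩R] ⊆ x_{ε+1}. Let x* = ⋃x_ε.

By (M1), all the h_ε lie in one set in M of size at most ν. Since δ < ρ, there are i < δ and K ∈ M, with K ⊆ ∏R and |K| ≤ ν_i, such that h_ε ∈ K and i_ε ≤ i for unboundedly many ε.

Let Y be the closure of ν_i∪{ν} under the basic operations and the members of K. Then Y ∈ M and |Y| < ν.

Suppose α ∈ x*∖Y. Let β be the least element of x*∩Y above α. Closure under predecessor shows that β is a limit. Put θ = cf β ∈ x*∩Y, and take ξ ∈ x*∩θ with e_β(ξ) ≥ α.

There is ξ′ ∈ x*∩Y with ξ ≤ ξ′ < θ. If θ ≤ ν_i, take ξ′ = ξ. Otherwise take ξ′ = h_ε(θ), for an ε as above that is large enough that ξ,θ ∈ x_ε.

Then e_β(ξ′) ∈ x*∩Y∩[α,β), contradicting the choice of α and β. Thus x ⊆ Y. ∎

## 4. Proofs of Theorems A and B

**Proof of Theorem A.** Assume the covering statement, and let A ⊆ (σ,μ] be a set of regular cardinals with |A| < min A. Put κ = σ+|A| < min A. As Y ranges over a cofinal family in [μ]^κ, the functions θ ↦ sup(Y∩θ) form a cofinal subset of ∏A. So max pcf(A) ≤ μ by (P1).

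Conversely, assume that (σ,μ] is pcf-closed. By (P4),

cov(μ,π⁺,π⁺,ℵ₁) ≤ μ for every uncountable cardinal π with σ ≤ π < μ.  (4)

Fix κ with σ ≤ κ < μ, and put θ = κ^{+ω}. The inequality cf([μ]^κ) ≥ μ is trivial. Since cf([κ^{+n}]^κ) ≤ κ^{+n} for finite n, we may assume θ ≤ μ, and it suffices to prove cov(μ,θ,θ,2) ≤ μ.

Let ν* be the least cardinal ≥ θ with cov(μ,ν*,θ,2) ≤ μ. Then ν* ≤ μ⁺. Suppose ν* > θ.

*Case 1: ν\* = ν⁺.* By minimality, cov(ν,ν,θ,2) > μ. Hence cf ν < θ ≤ ν.

For each n with κ^{+n} ≥ cf ν, apply Proposition 1 with κ^{+n} in place of σ and with τ = κ^{+(n+4)}. Hypothesis (a) holds by pcf-closure, (b) by the choice of ν*, and (c) by (4). The union of the resulting families shows cov(ν,ν,θ,2) ≤ μ, a contradiction.

*Case 2: ν\* is a limit cardinal.* Then ν* ∈ (σ,μ], so ν* is singular. Put π = θ + cf ν* < ν*.

Let {P_α : α < μ} witness (4), and let 𝒬 witness cov(μ,ν*,θ,2) ≤ μ. Define

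ℛ = {⋃_{α∈Q} P_α : Q ∈ 𝒬}.

This family has at most μ members, each of size less than ν*. Every subset of μ of size at most π is contained in one of them.

Let ν range over a cofinal set of cardinals in [θ,ν*) of size cf ν*. By minimality of ν*, there is x_ν ∈ [μ]^{<θ} contained in no member of ℛ of size less than ν. The union of the x_ν has size at most π and is contained in no member of ℛ. This is a contradiction. ∎

**Proof of Theorem B.** Let δ = cf λ. We first check that (a) holds for ν = λ and all large σ < λ.

If not, choose sets A_i of regular cardinals in (δ,λ), for i < δ, with |A_i| ≤ δ, with max pcf(A_i) > μ, and with minima tending to λ. No tail of A = ⋃A_i belongs to J_{≤μ}[A]. So some ultrafilter contains all the tails and avoids this ideal. By (P1), pp(λ) > μ, a contradiction.

Take τ = λ⁺. Hypothesis (c) follows from cf([μ]^{λ⁺}) ≤ μ. So does (b), since cf([λ⁺]^λ) = λ⁺. Proposition 1 gives cov(λ,λ,σ⁺,2) ≤ μ for all large σ < λ. Taking the union of the witnessing families gives cf([λ]^{<λ}) ≤ μ.

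For the consequences, put μ = pp(λ). Suppose (λ⁺,μ] is pcf-closed and has no weakly inaccessible member. Then cf([μ]^{λ⁺}) ≤ μ, trivially if μ = λ⁺ and by Theorem A otherwise. With (P3) we obtain

μ ≤ cov(λ,λ,δ⁺,2) ≤ cf([λ]^{<λ}) ≤ μ.

Finally, suppose μ < λ^{+ω₁}. Then (λ⁺,μ] contains only countably many cardinals, none of them weakly inaccessible. A nonprincipal ultrafilter on its regular cardinals converges to a singular ν ≤ μ of cofinality ω. By (P2), its ultraproduct has cofinality at most pp_δ(ν) ≤ μ. So the interval is pcf-closed. ∎

## 5. Proof of Theorem C

Fix a strong limit λ of cofinality ω with μ = pp(λ) < 2^λ = λ^{ℵ₀}. In this section, *model* means (λ,μ)-model. We use two facts.

**(N1)** If G ⊆ λ is a countable set of cardinals of uncountable cofinality, then ∏G has a cofinal subset of size at most μ.

This follows from (P1). Bounded sets of regular cardinals have pcf below λ, and the remaining ultrafilters contribute at most pp(λ).

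**(N2)** If M is a model and z_α ∈ M for α < ω₁, then {z_α : α ∈ Z} ∈ M for some uncountable Z ⊆ ω₁.

Indeed, (P6), (P2) and (P4) give cov(μ,λ,ℵ₂,ℵ₁) ≤ μ. So F-preimages of z_α, for uncountably many α, lie in one Y ∈ M of size less than λ. Every subset of Y belongs to M, because 2^{|Y|} < λ. Now apply F.

### Systems

A *system* is a countable family 𝒮 = ⟨(a_i,b_i) : i ∈ I⟩ of pairs of cardinals with ℵ₁ ≤ a_i ≤ b_i ≤ λ.

A *slalom* for 𝒮 is a sequence ⟨S_i : i ∈ I⟩ with S_i ⊆ b_i and |S_i| ≤ a_i. It *covers* a countable set x ⊆ λ if x∩b_i ⊆ S_i for every i.

The system is *trivial* if there is a family of at most μ slaloms such that every countable x ⊆ λ is covered by one of them. We note:

- If 𝒮 belongs to a model M, then 𝒮 is trivial if and only if every countable x ⊆ λ is covered by a slalom in M.
- Triviality is preserved by taking subsystems, taking finite unions, and shrinking the intervals [a_i,b_i].
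- For ℵ₁ ≤ a < λ, the single pair (a,λ) is nontrivial. Otherwise λ^{ℵ₀} ≤ μ·a^{ℵ₀} = μ.

For a countable set G of cardinals, a *width* is a function f ∈ ∏G whose values are uncountable cardinals. Write (f,G) for the system ⟨(f(g),g) : g ∈ G⟩. For widths f ≤ f′, write (f,f′) for ⟨(f(g),f′(g)) : g ∈ G⟩.

Call G *bad* if (f,G) is nontrivial for every width f.

In the next two lemmas, κ < λ is regular and uncountable, and α^{ℵ₀} < κ for all α < κ.

**Lemma 2.** Let 𝒮 be a nontrivial system with every a_i ≥ κ. Then there is a bad set G ⊆ ⋃_i (a_i,b_i] consisting of limit cardinals of cofinality greater than κ.

*Proof.* Suppose not. Let U be the set of cardinals in ⋃_i (a_i,b_i] of cofinality greater than κ.

A countable set of successor cardinals in U is not bad. Indeed, take the predecessor function as width, and use the cofinal family from (N1) as slaloms. Since trivial systems are closed under finite unions, no countable subset of U is bad.

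Closing off in ω₁ steps, find a set N of at most κ cardinals ≤ λ such that:

- every b_i belongs to N;
- if g ∈ N and cf g ≤ κ < g, then N∩g is cofinal in g;
- every countable G ⊆ N∩U has a width f : G → N with (f,G) trivial.

Take a model M containing 𝒮 and N. All countable sequences from N lie in M. Given a countable x ⊆ λ, we find a slalom for 𝒮 in M that covers x. This will contradict nontriviality.

Build increasing sequences of countable sets x_α ⊆ λ and G_α ⊆ N, for α < ω₁. Start with x₀ = x and G₀ = {b_i : i ∈ I}, and take unions at limits.

At stage α, choose a width f_α : G_α∩U → N giving a trivial system. A slalom in M for that system covers x_α. So M contains a sequence

e^α = ⟨e_g^α : g ∈ G_α∩U⟩

of maps e_g^α : f_α(g) → g with x_α∩g ⊆ ran(e_g^α). Choose the next sets so that:

- x_α∩g ⊆ e_g^α[x_{α+1}∩f_α(g)] for every g ∈ G_α∩U;
- ran(f_α) ⊆ G_{α+1};
- if g ∈ G_α, cf g ≤ κ < g and ξ ∈ x_α∩g, then G_{α+1} meets (ξ,g).

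Let x* = ⋃x_α and G* = ⋃G_α. By (N2), H = {e^α : α ∈ Z} ∈ M for some uncountable Z.

Let Y_i be the closure of a_i under the at most ℵ₁ functions occurring in members of H. Then ⟨Y_i∩b_i : i ∈ I⟩ is a slalom in M.

Fix i. We show by induction on g ∈ G* with g ≤ b_i that x*∩g ⊆ Y_i.

- If g ≤ a_i, this is immediate.
- If g > a_i and cf g ≤ κ, each point of x*∩g lies below a smaller member of G*, and induction applies.
- Otherwise g ∈ U. Given ξ ∈ x*∩g, take α ∈ Z with ξ ∈ x_α and g ∈ G_α. Then ξ = e_g^α(ξ′) for some ξ′ ∈ x*∩f_α(g). By induction ξ′ ∈ Y_i, so ξ ∈ Y_i.

Taking g = b_i shows that the slalom covers x. ∎

For singular ν of cofinality κ, put T(ν) = pp_{Γ(κ⁺,κ)}(ν). Then T(ν) > ν, and (P4) gives cov(ν,ν,κ⁺,κ) ≤ T(ν).

**Lemma 3.** Let G be a bad set of limit cardinals of cofinality greater than κ, and let f be a width. There are singular cardinals ν_g ∈ (f(g),g) of cofinality κ such that the system

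𝒯 = ⟨(ν_g, min{g,T(ν_g)}) : g ∈ G⟩

is nontrivial.

*Proof.* The set G has at most 2^{ℵ₀} < κ subsets. So there is a width f₀ ≥ f, with values above κ, such that (f₀↾G′,G′) is trivial for every G′ ⊆ G that is not bad.

For each width h there is a width h′ > h with (h,h′) nontrivial. Otherwise (h,G) would be trivial, by (N1), because every countable set is bounded in every g ∈ G.

We can therefore choose a pointwise strictly increasing sequence of widths ⟨f_ε : ε < κ⟩ with every (f_ε,f_{ε+1}) nontrivial. Put ν_g = sup_ε f_ε(g) < g.

Suppose 𝒯 is trivial. Then G′ = {g : T(ν_g) ≥ g} is not bad. By the choice of f₀, each (f_ε,f_{ε+1}) is trivial on G′. Hence it is nontrivial on G″ = G∖G′.

For g ∈ G″, let {P_{g,ξ} : ξ < T(ν_g)} witness cov(ν_g,ν_g,κ⁺,κ) ≤ T(ν_g). Take a model M containing all the sequences chosen so far. For each ε choose a countable x_ε that is covered by no slalom in M for (f_ε,f_{ε+1})↾G″.

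For g ∈ G″, the set ν_g ∩ ⋃_ε x_ε has size at most κ. So it is covered by the sets P_{g,ξ} for ξ in some Q_g of size less than κ. For each ε choose countable sets z_g^ε ⊆ Q_g with

x_ε∩ν_g ⊆ ⋃{P_{g,ξ} : ξ ∈ z_g^ε}.

By the hypothesis on κ, there are fewer than κ possible sequences ⟨z_g^ε : g ∈ G″⟩. So one sequence ⟨z_g⟩ occurs for unboundedly many ε.

Since 𝒯 is trivial, there is ⟨Z_g : g ∈ G″⟩ ∈ M with z_g ⊆ Z_g ⊆ T(ν_g) and |Z_g| ≤ ν_g. In M, write each Z_g as an increasing union of sets Z_g^ε (ε < κ) with |Z_g^ε| ≤ f_ε(g). Put

S_g^ε = f_{ε+1}(g) ∩ ⋃{P_{g,ξ} : ξ ∈ Z_g^ε and |P_{g,ξ}| ≤ f_ε(g)}.

For each ε, the sequence ⟨S_g^ε : g ∈ G″⟩ is a slalom in M for (f_ε,f_{ε+1})↾G″.

There are only countably many pairs (g,ξ) with ξ ∈ z_g. So for all large ε, each such pair satisfies ξ ∈ Z_g^ε and |P_{g,ξ}| ≤ f_ε(g). Choose such an ε with ⟨z_g^ε⟩ = ⟨z_g⟩. Then ⟨S_g^ε⟩ covers x_ε, a contradiction. ∎

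**Proof of Theorem C.** Fix any cardinal a < λ above κ₁,…,κ_m, and start with the nontrivial system 𝒮₀ consisting of the pair (a,λ).

Given 𝒮_{j−1}, apply Lemma 2 with κ = κ_j to obtain a bad set G. For each g ∈ G choose a pair (a_i,b_i) of 𝒮_{j−1} with a_i < g ≤ b_i, and put f(g) = a_i. Lemma 3 gives a nontrivial system 𝒮_j.

Each pair (ν,b) of 𝒮_j has cf ν = κ_j and ν < b ≤ pp_{Γ(κ_j⁺,κ_j)}(ν). It also satisfies a_i < ν and b ≤ b_i for some pair (a_i,b_i) of 𝒮_{j−1}.

The system 𝒮_m is nontrivial, hence nonempty. Tracing one of its pairs back through the construction gives

a < ν₁ < … < ν_m < b_m ≤ … ≤ b₁ ≤ λ,

with cf ν_j = κ_j and b_j ≤ pp_{Γ(κ_j⁺,κ_j)}(ν_j). ∎

**Remark.** An infinite nest with κ_j = ℶ_j⁺ would contradict Shelah's revised GCH theorem [9]. Producing one would therefore prove 2^λ = pp(λ) for all singular strong limits. The construction above gives a tree of nested intervals of infinite height, but I do not know how to obtain an infinite branch.

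## References

1. U. Abraham and M. Magidor, *Cardinal arithmetic*, in Handbook of Set Theory, Springer, 2010, 1149–1227.
2. T. Eisworth, *Representability and compactness for pseudopowers*, arXiv:1906.09307.
3. T. Eisworth, *Covering numbers and pcf theory*, arXiv:2611.17157.
4. M. Gitik, *No bound for the first fixed point*, arXiv:math/0007021.
5. P. Matet, *The pcf theory of non fixed points*, arXiv:2308.15511.
6. S. Shelah, *Cardinal Arithmetic*, Oxford Logic Guides 29, 1994. Analytical guide and updates: arXiv:math/9906022.
7. S. Shelah, *Advances in cardinal arithmetic* (Sh:420), in Finite and Infinite Combinatorics in Sets and Logic, Kluwer, 1993.
8. S. Shelah, *More on cardinal arithmetic*, arXiv:math/0406550.
9. S. Shelah, *The generalized continuum hypothesis revisited*, Israel J. Math. 116 (2000), 285–321.
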